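\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Fq}{\mathbf{F}_q}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Exponential sums over definable sets, by hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kowalski's estimate for exponential sums over
definable subsets of finite fields. We show that the square of such a
sum is bounded by a constant times the number of pairs of points at
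which the phase takes the same value. This inequality passes from the
hyperplane sections of a variety to the variety itself by the
Cauchy--Schwarz inequality. As a result, Weil's bound for curves
replaces all the cohomology in the original proof, including Deligne's
theorem and Katz's bounds for Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

Many counting problems modulo a prime $p$ lead to sums
$$
\sum_{x\in X}\chi(g(x))e\Bigl(\frac{f(x)}{p}\Bigr),
$$
where $f$ and $g$ are rational functions, $\chi$ is a multiplicative
character, and one wants to improve on the trivial bound $|X|$. When
$X$ is the set of points of a curve on which $f$ varies, Weil's work
saves a factor $\sqrt p$. Kowalski~\cite{K} proved that this saving
persists, in any number of variables, when $X$ is defined by an
arbitrary first-order formula in the language of rings. The only
exception is that $f$ may be constant on a positive proportion of $X$.
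His theorem is stated in full in Section~\ref{sec-statement}. In one
variable it takes the following form.

\begin{theorem}[{\cite[Th.~1]{K}}]\label{th-one}
Let $\varphi(x)$ be a formula in one variable, and let $f$, $g$ be
rational functions over $\Qq$, with $f$ non-constant, whose numerators
and denominators have degree at most $d$. Let $R$ be the product of the
primes modulo which $f$ is constant. For all primes $p$ and all
multiplicative characters $\chi$ modulo $p$,
$$
\sum_{\substack{x\in\varphi(\Ff_p)\\ f(x),\,g(x)\text{ defined}}}
\chi(g(x))e\Bigl(\frac{f(x)}{p}\Bigr)\ll (p,R)^{1/2}\sqrt p,
$$
where the implied constant depends only on $\varphi$ and $d$.
\end{theorem}

The proof in~\cite{K} first uses the work of Chatzidakis, van den Dries
and Macintyre~\cite{CDM} to pass to algebraic varieties. It then
applies the $\ell$-adic trace formula, Deligne's theorem on
weights~\cite{WeilII}, Katz's uniform bounds for Betti
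numbers~\cite{Katz}, and an analysis of the top cohomology group by
Poincar\'e duality.

Some related results have since been obtained with lighter geometric
input. Hrushovski~\cite{Hr} based the model theory of finite fields
with an additive character on Weil's bound for curves; his main theorem
concerns the limit $p\to\infty$, without a multiplicative character.
Pillay and Stonestrom~\cite{PSt} used regularity methods to bound
Fourier coefficients of definable sets in general definable groups,
with exponent $1/8$ in place of $1/2$.

Here we prove Kowalski's estimate, with its exponent and all its
uniformity, by an elementary induction that starts from curves. The
statement we carry through the induction is
\begin{equation}\label{eq-intro}
\Bigl|\sum_{x\in X}\chi(g(x))e\Bigl(\frac{f(x)}{p}\Bigr)\Bigr|^2
\ll |\{(x,x')\in X^2\,\mid\, f(x)=f(x')\}|.
\end{equation}
It has no exceptional case, so it applies to every proper hyperplane
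section, even one that is reducible or on which $f$ is constant. No
Bertini theorem and no study of degenerate sections is needed.
Moreover, the average of the right-hand side over all hyperplanes can
be computed exactly.

Averaging over hyperplane sections goes back to Lang and
Weil~\cite{LW}. The version that counts the hyperplanes through one and
through two points was used for point counting and Bertini theorems by
Tao~\cite{Tao}, Slavov~\cite{Sl}, and Poonen and Slavov~\cite{PSl}. The
idea of controlling an exponential sum by a second moment of the fibres
of its phase is that of Hooley's method~\cite{Ho}, which however relies
on Deligne's theorem. The devices of Section~\ref{sec-geom} come
from~\cite{CDM} and are also used in~\cite{K}; we prove the short
versions that we need. What is new, as far as we know, is the use
of~\eqref{eq-intro} as an induction hypothesis
(Proposition~\ref{pr-main}).

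\medskip
\textbf{Notation.} We write $e(z)=e^{2\pi i z}$, and $\Fq$ is a field
with $q$ elements, of characteristic $p$. The notation $F\ll G$ means
$|F|\leq CG$, for a constant $C$ whose dependencies are specified each
time. An \emph{algebraic set} $Z\subset\Aa^N$ is a Zariski closed
subset of $\overline{\Ff}_q^{\,N}$, and $Z(\Fq)=Z\cap\Fq^N$. Its degree
is the sum of the degrees of all its irreducible components, and
$\dim\emptyset=-1$. An \emph{$\Fq$-variety} is an algebraic set that is
irreducible over $\overline{\Ff}_q$ and defined over $\Fq$.

\section{Definable sets and algebraic sets}\label{sec-inputs}

A formula in the language of rings is built from polynomial equations
with integer coefficients by means of $\neg$, $\wedge$, $\vee$,
$\exists$ and $\forall$. For a formula $\varphi(x,y)$ with variables
$x=(x_1,\ldots,x_n)$ and parameters $y=(y_1,\ldots,y_m)$, and for
$y\in\Fq^m$, we put
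$$
\varphi(\Fq,y)=\{x\in\Fq^n\,\mid\,\varphi(x,y)\text{ is true in }\Fq\}.
$$

Throughout, $\psi$ is a non-trivial additive character of $\Fq$ and
$\chi$ is any multiplicative character. We set $\chi(0)=0$, except that
$\chi(0)=1$ when $\chi$ is trivial. No constant will depend on $\psi$
or $\chi$.

We quote four classical results. The first is also the starting point
of~\cite{K}, and only the last involves characters.

\medskip
\textbf{(A) Reduction of quantifiers} \cite[Prop.~2.7]{CDM}.
\emph{For each formula $\varphi(x,y)$ there are integers $k,b,q_0\geq1$
with the following property. For $q\geq q_0$ and $y\in\Fq^m$, there are
polynomials $h_1,\ldots,h_k\in\Fq[x,T]$ of degree at most $b$ such that}
$$
\varphi(\Fq,y)=\{x\in\Fq^n\,\mid\,
\text{each $h_j(x,T)$ has a zero in $\Fq$}\}.
$$
This is the statement for pseudo-finite fields, transferred to large
finite fields by compactness. The parameters $y$ and the auxiliary
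constants of~\cite{CDM} are absorbed in the coefficients.

\medskip
\textbf{(B) B\'ezout's inequality} \cite[Th.~1]{He}.
\emph{Algebraic sets $Z,Z'\subset\Aa^N$ satisfy
$\deg(Z\cap Z')\leq\deg Z\cdot\deg Z'$.} It follows that
\begin{equation}\label{eq-upper}
|Z(\Fq)|\leq(\deg Z)\,q^{\dim Z}.
\end{equation}
Indeed, cut each component of positive dimension by the $q$ rational
level sets of a coordinate that is non-constant on it, and use
induction on the dimension.

\medskip
\textbf{(C) The Lang--Weil lower bound} \cite{LW}.
\emph{If $V\subset\Aa^N$ is an $\Fq$-variety of degree at most
$\Delta$, and $q$ is large enough in terms of $N$ and $\Delta$, then
$|V(\Fq)|\geq\frac12q^{\dim V}$.}

\medskip
\textbf{(D) Weil's bound on a curve} (\cite{Weil}, \cite{Pe}; see
also~\cite[\S3]{De}).
\emph{Let $V\subset\Aa^N$, $N\geq2$, be an $\Fq$-variety of dimension
$1$ and degree at most $\Delta$, on which the coordinate $z_1$ is not
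constant. If $p>\Delta$, then
$$
\sum_{z\in V(\Fq)}\psi(z_1)\chi(z_2)\ll\sqrt q,
$$
with an implied constant depending only on $N$ and $\Delta$.}

This bound is often stated on the smooth projective model of $V$, whose
genus $\gamma$ is at most $\Delta^2$. There $z_1$ and $z_2$ have degree
at most $\Delta$. Thus $z_1$ has a pole of order prime to $p$, which
makes the sum non-degenerate for every $\chi$, and the associated
$L$-function is a polynomial of degree at most $2\gamma-2+4\Delta$.
Singular points, points at infinity and zeros of $z_2$ account for
boundedly many terms. (If $z_2$ vanishes identically, the constant
factor $\chi(z_2)$ can be dropped.)

\section{Exponential sums over definable sets}\label{sec-statement}

Fix a formula $\varphi(x,y)$ and an integer $d\geq1$. We consider a set
$X=\varphi(\Fq,y)$, with $y\in\Fq^m$, and functions $f=f_1/f_2$ and
$g=g_1/g_2$. Here $f_i,g_i\in\Fq[x]$ have degree at most $d$, and
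$f_2g_2$ has no zero in $X$. Put
$$
S(X;f,g)=\sum_{x\in X}\psi(f(x))\chi(g(x)),\qquad
X_c=\{x\in X\,\mid\,f(x)=c\}.
$$
The main theorem of~\cite{K} is the following.

\begin{theorem}\label{th-main}
There exist $\eta>0$, depending only on $\varphi$, and $C$, $p_0$,
depending only on $\varphi$ and $d$, with the following property.
Assume that $q=p$ or that $p\geq p_0$. For all data as above,
$$
|S(X;f,g)|\leq Cq^{-1/2}|X|,
$$
unless $|X_c|\geq\eta|X|$ for some $c\in\Fq$.
\end{theorem}

For $q=p$ this is~\cite[Th.~2]{K}. We have included the two refinements
provided by~\cite[Th.~14(2), Cor.~16]{K}: $\eta$ does not depend on
$d$, and all finite fields of large characteristic are allowed. We also
recover the result on linear twists~\cite[Th.~3]{K}.

\begin{theorem}\label{th-twists}
For $a\in\Fq^n$, let $f^{(a)}(x)=f(x)+a_1x_1+\cdots+a_nx_n$. There
exist $D$, depending only on $\varphi$, and $C$, $p_0$, depending only
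on $\varphi$ and $d$, such that if $q=p$ or $p\geq p_0$, then
$$
|S(X;f^{(a)},g)|\leq C(1+q^{-1/2}|X|)
$$
for all but at most $Dq^{n-1}$ values of $a$.
\end{theorem}

Theorems~\ref{th-one}, \ref{th-main} and~\ref{th-twists} will be
deduced from one inequality. For any finite set $X$ and any map
$f\colon X\to\Fq$, let
$$
E(X;f)=|\{(x,x')\in X^2\,\mid\,f(x)=f(x')\}|=\sum_{c\in\Fq}|X_c|^2.
$$
This can only decrease when $X$ is replaced by a subset. The diagonal
pairs and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{eq-E}
|X|\leq E(X;f),\qquad |X|^2\leq qE(X;f).
\end{equation}

\begin{theorem}\label{th-pairs}
There exist $C$ and $p_0$, depending only on $\varphi$ and $d$, such
that if $q=p$ or $p\geq p_0$, then for all data as above,
$$
|S(X;f,g)|\leq C\,E(X;f)^{1/2}.
$$
\end{theorem}

\begin{remark}
On the way to these estimates, \cite{K} expands the sums in terms of
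Weil numbers. Our argument does not use those expansions and does not
reprove them.
\end{remark}

\section{Examples}

In these examples $g=1$.

\begin{example}
Let $p$ be odd, $X=\Fq^n$ and $f=x_1^2$. The sum has modulus
$q^{n-1/2}$, and $E(X;f)=(2q-1)q^{2n-2}$. So Theorems~\ref{th-main}
and~\ref{th-pairs} are sharp in every dimension, up to the constant.
\end{example}

\begin{example}
Following~\cite[Remark~15]{K}, let $X=\Fq$, $f=x^p-x$ and
$\psi(x)=e(\Tr(x)/p)$. The sum equals $q$, while $E(X;f)=pq$. Letting
$q$ grow with $p$ fixed shows that a condition on the characteristic is
needed.
\end{example}

\section{Geometric description of definable sets}\label{sec-geom}

We first write a definable set as a projection, with bounded fibres, of
the rational points of an algebraic set.

\begin{lemma}\label{lm-cover}
There is an integer $B$, depending only on $\varphi$, with the following
property. For $q\geq q_0$ and $X=\varphi(\Fq,y)$, there is an algebraic
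set $W\subset\Aa^{n+2k}$ of degree at most $B$ such that
$$
r(x)=|\{w\in\Fq^{2k}\,\mid\,(x,w)\in W\}|
$$
satisfies $1\leq r(x)\leq B$ for $x\in X$, and $r(x)=0$ for all other
$x\in\Fq^n$.
\end{lemma}

\begin{proof}
Let $h=\sum_{i=0}^b\alpha_i(x)T^i$ be one of the polynomials given
by~(A). Introduce two variables $t$, $u$ and the Zariski closed
condition
$$
h(x,t)=\prod_{i=0}^b(u\alpha_i(x)-1)=0
\qquad\text{or}\qquad
t=u=\alpha_0(x)=\cdots=\alpha_b(x)=0.
$$
Fix $x\in\Fq^n$. If $h(x,T)$ is the zero polynomial, the only solution
is $(0,0)$. Otherwise, the solutions are the pairs formed by a root of
$h(x,T)$ and the inverse of a non-zero coefficient. Thus there are at
most $b(b+1)$ solutions in $\Fq^2$, and there is at least one exactly
when $h(x,T)$ has a zero in $\Fq$. Define $W$ by imposing this condition
for each of $h_1,\ldots,h_k$, with separate pairs of variables. Its
degree is bounded by~(B).
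\end{proof}

Next comes the decomposition--intersection procedure
of~\cite[\S1]{CDM}.

\begin{lemma}\label{lm-dec}
Let $Z\subset\Aa^N$ be an algebraic set of degree at most $\Delta$.
There is a finite, possibly empty, family of distinct $\Fq$-varieties
$V_i\subset Z$ such that $Z(\Fq)=\bigcup_iV_i(\Fq)$ and
$\sum_i\deg V_i$ is bounded in terms of $N$ and $\Delta$.
\end{lemma}

\begin{proof}
We use induction on $\dim Z$, starting from the empty set. Let $V$ be
an irreducible component of $Z$, and $V'$ its conjugate under the
$q$-th power automorphism of $\overline{\Ff}_q$. If $V'=V$, then $V$ is
an $\Fq$-variety, and we keep it. If not, $V\cap V'$ has the same
rational points as $V$, smaller dimension, and degree at most
$\Delta^2$, so the induction hypothesis applies to it. Do this for each
of the at most $\Delta$ components, and discard repetitions.
\end{proof}

\section{Estimates arising from hyperplane sections}\label{sec-est}

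For an algebraic set $Z\subset\Aa^N$ with $N\geq2$, we abbreviate
$$
S(Z)=\sum_{z\in Z(\Fq)}\psi(z_1)\chi(z_2),\qquad
E(Z)=|\{(z,z')\in Z(\Fq)^2\,\mid\,z_1=z_1'\}|.
$$

\begin{proposition}\label{pr-main}
If $\deg Z\leq\Delta$ and $p$ is large enough in terms of $N$ and
$\Delta$, then $S(Z)\ll E(Z)^{1/2}$, with an implied constant depending
only on $N$ and $\Delta$.
\end{proposition}

\begin{proof}
We fix $N$ and use induction on $\delta=\dim Z$, for all $\Delta$ at
once. If $\delta\leq0$, then $Z$ has at most $\Delta$ points, and the
result follows from~\eqref{eq-E}.

Let $\delta\geq1$. By Lemma~\ref{lm-dec} and inclusion--exclusion,
$$
S(Z)=\sum_{I\neq\emptyset}(-1)^{|I|+1}S(V_I),\qquad
V_I=\bigcap_{i\in I}V_i.
$$
The number and degrees of the $V_I$ are bounded, and $E(V_I)\leq E(Z)$.
Since the $V_i$ are distinct and irreducible, $\dim V_I<\delta$
whenever $|I|\geq2$. By induction it therefore suffices, after
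enlarging $\Delta$, to treat an $\Fq$-variety $V$ of dimension
$\delta$. Write $M=|V(\Fq)|$. By~(C), we have $M\geq\frac12q^{\delta}$.

\emph{Suppose $\delta=1$.} If $z_1$ is constant on $V$, then
$|S(V)|\leq M=E(V)^{1/2}$. Otherwise $S(V)\ll\sqrt q$ by~(D), and
$q\leq2M\leq2E(V)$.

\emph{Suppose $\delta\geq2$.} Then $M\geq\frac12q^2$, so~\eqref{eq-E}
gives
\begin{equation}\label{eq-diag}
qM\leq 2M^2/q\leq2E(V).
\end{equation}
Let $\ell$ run over all $q^{N+1}$ polynomials
$a_0+a_1z_1+\cdots+a_Nz_N$ with coefficients in $\Fq$, and put
$V_\ell=V\cap\{\ell=0\}$. Exactly $q^N$ of them vanish at a given point
of $\Fq^N$, and exactly $q^{N-1}$ vanish at two given distinct points.
Hence
\begin{align}
\sum_\ell S(V_\ell)&=q^NS(V),\label{eq-first}\\
\sum_\ell E(V_\ell)&=q^NM+q^{N-1}(E(V)-M)\leq3q^{N-1}E(V),
\label{eq-second}
\end{align}
where the last step uses~\eqref{eq-diag}.

Since $M\geq2$, at most $q^{N-1}\leq\frac12q^N$ of the $\ell$ vanish on
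all of $V$. Each of these contributes $S(V)$ to~\eqref{eq-first}, and we
move them to the right-hand side. For every other $\ell$, the set
$V_\ell$ has dimension less than $\delta$ and degree at most $\Delta$.
The induction hypothesis, the Cauchy--Schwarz inequality
and~\eqref{eq-second} now give
$$
\tfrac12q^N|S(V)|
\leq\sum_{\ell\,:\,V_\ell\neq V}|S(V_\ell)|
\ll\sum_\ell E(V_\ell)^{1/2}
\leq\bigl(q^{N+1}\cdot3q^{N-1}E(V)\bigr)^{1/2}.
$$
Dividing by $q^N$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-pairs}]
If $q=p<p_0$, then $|S(X;f,g)|\leq|X|\leq(p_0E(X;f))^{1/2}$
by~\eqref{eq-E}. So we may assume that $p$ is large in terms of
$\varphi$ and $d$. Take $W$, $r$ and $B$ from Lemma~\ref{lm-cover}. For
$1\leq j\leq B$, let $W_j$ be the algebraic set of tuples
$(z_1,z_2,x,w_1,\ldots,w_j)$ such that
$$
f_2(x)z_1=f_1(x),\qquad g_2(x)z_2=g_1(x),\qquad
(x,w_i)\in W\quad(1\leq i\leq j).
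$$
It lies in $\Aa^{2+n+2kj}$ and has degree at most $(d+1)^2B^j$. Its
rational points lie above $X$. There are $r(x)^j$ of them above
$x\in X$, and at each one $z_1=f(x)$ and $z_2=g(x)$. Therefore
$$
S(W_j)=\sum_{x\in X}r(x)^j\psi(f(x))\chi(g(x)),\qquad
E(W_j)\leq B^{2j}E(X;f).
$$
The polynomial $1-\prod_{i=1}^B(1-T/i)=\sum_{j=1}^B\lambda_jT^j$ has no
constant term, depends only on $B$, and takes the value $1$ at $T=r(x)$
for every $x\in X$. So Proposition~\ref{pr-main} gives
\[
S(X;f,g)=\sum_{j=1}^B\lambda_jS(W_j)\ll E(X;f)^{1/2}.\qedhere
\]
\end{proof}

\section{Application: the criterion for cancellation}

It remains to bound $E(X;f)$, which no longer involves characters. We
may assume that $X$ is not empty.

\begin{lemma}\label{lm-gap}
There exists $\eta>0$, depending only on $\varphi$, such that for all
$q$, all data as in Section~\ref{sec-statement} and all $c\in\Fq$,
$$
\text{either}\qquad|X_c|\geq\eta|X|
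\qquad\text{or}\qquad|X_c|\leq\frac{d\,|X|}{\eta q}.
$$
\end{lemma}

\begin{proof}
The second inequality is trivial when $q\leq1/\eta$. By decreasing
$\eta$ at the end, we may thus assume that $q$ is large in terms of
$\varphi$. Apply Lemma~\ref{lm-dec} to the set $W$ of
Lemma~\ref{lm-cover}. This gives $\Fq$-varieties $V_i$ with
$\sum_i\deg V_i\leq A$, where $A$ depends only on $\varphi$. Let
$\delta=\max_i\dim V_i$ and $\eta=1/(2AB)$.

By~\eqref{eq-upper}, we have $|X|\leq Aq^\delta$. By~(C), if
$\dim V_i=\delta$, the projection of $V_i(\Fq)$ is a subset of $X$ with
at least $q^\delta/(2B)\geq\eta|X|$ elements. In particular
$q^\delta\leq2B|X|$.

If $f_1-cf_2$ vanishes on some $V_i$ of dimension $\delta$, that subset
lies in $X_c$, and the first inequality holds. Otherwise every
$V_i\cap\{f_1-cf_2=0\}$ has dimension less than $\delta$ and degree at
most $d\deg V_i$. The rational points of these sets project onto $X_c$,
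so~\eqref{eq-upper} gives
$|X_c|\leq dAq^{\delta-1}\leq d|X|/(\eta q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Take $\eta$ from Lemma~\ref{lm-gap}. If $|X_c|<\eta|X|$ for all $c$,
then
$$
E(X;f)\leq|X|\max_c|X_c|\leq\frac{d\,|X|^2}{\eta q},
$$
and Theorem~\ref{th-pairs} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-one}]
If $p\mid R$, the trivial bound $p$ suffices. Otherwise, add to
$\varphi$ the condition that the denominators do not vanish, treating
their coefficients as parameters. The new formula depends only on
$\varphi$ and $d$. On the set $X$ that it defines, $f$ takes each value
at most $d$ times. Thus $E(X;f)\leq dp$, and Theorem~\ref{th-pairs}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-twists}]
Let $\eta$ be as in Theorem~\ref{th-main}. If $|X|<2/\eta$, the trivial
bound suffices, so assume $\eta|X|\geq2$. Theorem~\ref{th-main}, with
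$d+1$ in place of $d$, gives the estimate for every $a$ except those
for which $f^{(a)}$ is constant on at least $\eta|X|$ points of $X$.

For each such $a$, at least $\frac12\eta^2|X|^2$ ordered pairs
$x\neq x'$ in $X$ satisfy $f^{(a)}(x)=f^{(a)}(x')$. For a fixed pair
$x\neq x'$, this is a non-trivial affine equation in $a$, with
$q^{n-1}$ solutions. Hence there are at most $2\eta^{-2}q^{n-1}$
exceptional values of $a$.
\end{proof}

\end{document}
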